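# Chern numbers from density snapshots in two-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the Chern number $C$ of a free-fermion insulator is contained in equilibrium site-resolved images of its density. We prove that images of a finite window inside the cloud always determine $C$ modulo 2. They determine $|C|$ whenever the window satisfies a connectivity condition that can be checked on the same images. For a periodic insulator we find exactly which Chern numbers are compatible with the images: they are the signed sums $\sum_\alpha\pm C_\alpha$ over the decoupled components of the state. The results hold at zero temperature and at any finite temperature, and they cover wide harmonic traps. The number of images required does not grow with the size of the cloud, although we obtain no practical bound on it. No edge state, drive or current measurement is involved.

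## I. Introduction

The filled bands of a two-dimensional lattice carry an integer, the Chern number, which fixes the Hall conductance and can be nonzero without a net magnetic field [1,2]. Optical lattices allow such bands to be built to order. The atoms, however, are neutral and are usually held by a smooth trap, so neither transport nor a sharp edge is readily available for identifying the state.

Stanescu, Galitski and Das Sarma [3] studied this problem for a square super-lattice. They showed that Bragg scattering reveals the chiral edge mode when the boundary is hard or moderately soft. They also found that the signature is lost in a very soft trap, and that topological and ordinary insulators have qualitatively the same density profile. They concluded that the two can be told apart only through their boundary states. Later work refined edge spectroscopy [4] and introduced bulk probes based on Hall drift [5], circular dichroism [6] and state tomography [7]. All of these act on the gas before imaging it. The Středa method [8] instead compares two values of the flux.

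A quantum gas microscope [9] offers a simpler kind of data: repeated snapshots of the site occupations of one equilibrium state. Snapshots contain no phases, and they cannot give the sign of $C$. Whether they give anything else has been examined only recently. Building on studies of dephased Chern insulators [10], Wan [11] predicted that an overlap of snapshot probabilities decays with exponent $1/(|C|+1)$ in a ground state where only the total particle number is fixed. The prediction assumes a renormalization-group flow and a replica continuation, and is supported by numerics. Ahn, Jeon and Kim [12] recovered an inversion index of real Slater states from two- and four-site correlations. A rule for the parity of $C$ from momentum distributions in a specific superfluid model appears in Ref. [13].

Here we settle the identifiability question for free fermions with a spectral gap. We use two existing tools. One is the classification of matrices with equal principal minors, due to Chatterjee, Ghosh, Gurjar and Raj [14], which builds on Loewy [15] and Al Ahmadieh [16]. The other is the spectral localizer of Loring and Schulz-Baldes [17,18], whose behavior under a local gap was studied in Ref. [19]. The new step is to determine how the operations in that classification act on the Chern number.

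### A. Main results and open questions

*1. Parity.* If two free-fermion states have the same snapshot statistics on a window, and one has an insulating core there, then so does the other, and their Chern numbers have the same parity (Theorem 1). No symmetry, periodicity, purity or genericity is assumed. In particular, an insulator with $|C|=1$ can never be mistaken for one with $C=0$. Parity is the most that can be determined without further assumptions (Sec. V D).

*Open questions:* We do not treat interacting states, mobility gaps, or the $Z_2$ index of insulators with spin mixing.

*2. Magnitude.* Snapshots determine $|C|$ if no division of the window into two extended parts has a small number covariance (Theorem 1). For periodic insulators we obtain the complete list of compatible Chern numbers (Theorem 2). When only the total particle number is conserved, this list is $\{C,-C\}$. This proves the identifiability predicted in Ref. [11], and extends it to finite windows, finite temperatures and trapped gases.

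*Open questions:* The particular exponent proposed in Ref. [11] is not proved here.

*3. Detection.* A finite number of snapshots suffices, and small systematic errors are tolerated (Theorem 3). The method applies in wide harmonic traps, where the Bragg signature of Ref. [3] is lost. Even the mean atom number determines the parity of $C$, provided it is known as a function of the applied potential (Theorem 4).

*Open questions:* The size of the window is controlled by explicit estimates, but the number of snapshots comes from a compactness argument. An efficient estimator remains to be found.

## II. Snapshots of an insulating core: the model

This section specifies the data and the states to which the results apply.

### A. Snapshot statistics

A mode $x$ is a lattice site together with any internal label, and is assumed to be resolved in the images. Its position is $z_x\in\mathbb C$. A free-fermion state means a number-conserving Gaussian state, with correlation matrix $K_{xy}=\langle c_y^\dagger c_x\rangle$. In equilibrium $K=f(H)$, where $H$ is the single-particle Hamiltonian and $f$ is the Fermi function at temperature $T\ge0$ and chemical potential $\mu$.

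We observe a finite set $W$ of modes, the window. A subscript denotes a principal submatrix. Put $h=1-2K_W$, so that $\|h\|\le1$. Wick's theorem gives, for every $S\subset W$,

$$\Big\langle\prod_{x\in S}(1-2n_x)\Big\rangle=\det h_S .\tag{1}$$

These averages are the Fourier coefficients of the snapshot distribution on $\{0,1\}^W$. Two states therefore have the same distribution exactly when their matrices have the same principal minors. We then write $h\simeq h'$.

The principal minors determine the characteristic polynomial of every principal submatrix. They also determine

$$|h_{xy}|^2=h_{xx}h_{yy}-\det h_{\{x,y\}}=-4\,\mathrm{Cov}(n_x,n_y)\qquad(x\ne y),\tag{2}$$

$$\langle x|(h-E)^{-1}|x\rangle=\frac{\det(h_{W\setminus x}-E)}{\det(h-E)} .\tag{3}$$

Thus Hermitian matrices $h\simeq h'$ have the same norm, the same moduli of entries, and the same local density of states at every mode.

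### B. Insulating core and connectivity

Fix $0<g\le1$ and $v>0$, and define

$$\ell=4v/g^2,\qquad R\ge8\ell,\qquad D_R=\{a\in\mathbb C:|a|\le R\}.$$

Let $\Pi$ be the spectral projection of $h$ onto $(-g,g)$. We say that a Hermitian matrix $h$ with $\|h\|\le1$ has an *insulating core* if

$$\max_x\sum_y|h_{xy}|\,|z_x-z_y|\le v,\qquad \sum_{|z_x|\le2R}\langle x|\Pi|x\rangle\le\frac14 .\tag{4}$$

The first condition expresses locality. The second says that in-gap states have little weight near the center. It allows edge states at the rim of the window.

Call a set of modes *thin* if the points of $D_R$ within distance $\ell$ of it cover less than half the area of $D_R$. Call $h$ *inseparable* if every partition of its modes into two sets $X,Y$, neither of them thin, satisfies

$$\sum_{x\in X,\,y\in Y}|h_{xy}|^2\ge2 .\tag{5}$$

By Eq. (2), this is the condition $|\mathrm{Cov}(N_X,N_Y)|\ge1/2$ on the atom numbers of the two parts.

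By Eqs. (2) and (3), both properties depend only on the principal minors. They are therefore properties of the snapshot distribution itself.

## III. The local Chern number: properties and characterization

We now attach an integer to an insulating core and show that it is additive across any coupling of rank one.

### A. Definition

Let $Z=\mathrm{diag}(z_x)$. The spectral localizer [17,18] centered at $a$ is

$$L_a(h)=\begin{pmatrix}h&\kappa(Z-a)^\dagger\\ \kappa(Z-a)&-h\end{pmatrix}.$$

When it is invertible, we write $c_a(h)$ for half its signature. This is an integer, because the dimension is even.

**Lemma 1.** *If $h$ has an insulating core, $a\in D_R$ and $2g/R\le\kappa\le1/\ell$, then*

$$L_a(h)^2\ge\tfrac14\big(g^2+\kappa^2|Z-a|^2\big).\tag{6}$$

*Proof.* The diagonal blocks of $L_a^2$ equal $h^2+\kappa^2|Z-a|^2$. The off-diagonal blocks are $\kappa[Z,h]$ and its adjoint. By the Schur test and Eq. (4), their norm is at most $\kappa v\le g^2/4$.

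Let $\chi$ project onto the modes with $|z_x|\le2R$. Then $\|\Pi\chi\|^2\le\mathrm{Tr}\,\chi\Pi\chi\le1/4$. For two projections $\|\Pi+\chi\|\le1+\|\Pi\chi\|$, so $\Pi+\chi\le3/2$. Since $|Z-a|\ge R(1-\chi)$ and $\kappa R\ge2g$,

$$h^2+\tfrac12\kappa^2|Z-a|^2\ge g^2(1-\Pi)+g^2(1-\chi)\ge\tfrac12g^2 .$$

Hence $L_a^2\ge g^2/4+\kappa^2|Z-a|^2/2$. ∎

The signature cannot change while $L_a$ stays invertible. Thus $c_a(h)$ is independent of $a$ and $\kappa$ in the stated range. We denote it by $C(h)$. Section V identifies it with the Chern number of the bulk. Except in that identification, we set $\kappa=1/\ell$.

The number $C(h)$ is additive over direct sums, whose blocks inherit Eq. (4). It is unchanged by gauge transformations, that is, by conjugation with diagonal unitaries.

We need two more facts about a Hermitian matrix $N$ on a set $Y$ of modes, with $\|N\|\le1$:

$$c_a(\bar N)=-c_a(N),\qquad\qquad c_a(N)=0\ \text{ if }\ \mathrm{dist}(a,Y)>\ell .\tag{7}$$

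For the first, conjugating the matrix $\overline{L_a(\bar N)}$ by $\sigma_x$ and then by $\sigma_z$ gives $-L_a(N)$. For the second, all singular values of $\kappa(Z-a)$ on $Y$ exceed 1. So $L_a(tN)$ is invertible for $0\le t\le1$, and its signature vanishes at $t=0$.

### B. Couplings of rank one

Suppose that $W=X\cup Y$ and that the block of $h$ joining $X$ to $Y$ has rank at most one:

$$h=\begin{pmatrix}M&s\,p\,r^\dagger\\ s\,r\,p^\dagger&N\end{pmatrix},\qquad\|p\|=\|r\|=1,\quad0\le s\le1 .\tag{8}$$

This coupling need not be weak or localized. It can nevertheless be removed if the center $a$ is well chosen.

**Lemma 2.** *Let $h$ in Eq. (8) have an insulating core. There is a set $\mathcal A\subset D_R$, covering at least half its area and depending only on the moduli $|p_x|$ and $|r_y|$, such that for $a\in\mathcal A$ the matrices $L_a(M)$ and $L_a(N)$ are invertible and*

$$C(h)=c_a(M)+c_a(N).$$

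*Proof.* If $X$ or $Y$ is empty, take $\mathcal A=D_R$. Otherwise put

$$w_a=(g^2+\kappa^2|Z-a|^2)^{-1/2},\qquad F(a)=p^\dagger w_ap+r^\dagger w_ar .$$

For any $z$, the average of $1/|z-a|$ over $a\in D_R$ is at most $2/R$. The average of $F$ is therefore at most $4\ell/R\le1/2$. By Markov's inequality, $\mathcal A=\{a\in D_R:F(a)<1\}$ covers at least half of $D_R$.

Write $L=L_a(h)$ and $B=h-M\oplus N$. Equation (6) and operator monotonicity give $|L|^{-1}\le2w_a$. For $a\in\mathcal A$ it follows that

$$\big\||L|^{-1/2}(B\otimes\sigma_z)|L|^{-1/2}\big\|\le2\|w_a^{1/2}Bw_a^{1/2}\|=2s\,\|w_a^{1/2}p\|\,\|w_a^{1/2}r\|\le F(a)<1 .$$

So $L-tB\otimes\sigma_z$ is invertible for $0\le t\le1$. At $t=1$ it equals $L_a(M)\oplus L_a(N)$. ∎

## IV. Transformations between states with identical snapshots

We next list the changes of $h$ that leave the snapshots unaltered, and follow $C(h)$ through each of them.

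### A. Flips

For $h$ of the form (8), define the *flip* of $Y$ by

$$h^Y=\begin{pmatrix}M&s\,p\,\bar r^\dagger\\ s\,\bar r\,p^\dagger&\bar N\end{pmatrix}.$$

It applies time reversal to the part $Y$ only. The determinant of Eq. (8) is

$$\det M\det N-s^2\,(p^\dagger\,\mathrm{adj}M\;p)\,(r^\dagger\,\mathrm{adj}N\;r),$$

and the same formula holds for each principal submatrix. All its factors are real, so $h^Y\simeq h$.

The converse rests on Theorem 1.1 of Ref. [14], which we now state. A *cut* of a square complex matrix is a partition of its indices into two sets, each with at least two elements, for which both off-diagonal blocks have rank one. The associated *cut-transpose* is

$$\begin{pmatrix}M&u_1u_2^T\\ u_3u_4^T&N\end{pmatrix}\longmapsto\begin{pmatrix}M&u_1u_3^T\\ u_2u_4^T&N^T\end{pmatrix}.$$

The theorem says that two irreducible matrices $A$ and $A'$ have equal principal minors if and only if a finite sequence of cut-transposes takes $A$ to a matrix diagonally similar to $A'$ or to $A'^T$. The intermediate matrices need not be Hermitian, so a short adaptation is required.

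**Lemma 3.** *Hermitian matrices $h\simeq h'$ are related by finitely many flips and gauge transformations.*

*Proof.* By Eq. (2), $h$ and $h'$ have the same zero entries off the diagonal. They therefore split into irreducible blocks on the same sets of modes. A flip within one block is also a flip of the whole matrix, so we may assume that $h$ is irreducible.

Suppose $A=D\tilde hD^{-1}$, with $D=D_X\oplus D_Y$ diagonal and $\tilde h$ Hermitian. A cut of $A$ is a cut of $\tilde h$. In the notation of Eq. (8), every factorization of the off-diagonal blocks of $A$ has the form

$$u_1=\alpha sD_Xp,\quad u_2=\alpha^{-1}D_Y^{-1}\bar r,\quad u_3=\beta D_Yr,\quad u_4=\beta^{-1}sD_X^{-1}\bar p ,$$

with $\alpha,\beta\neq0$. Substitution shows that the cut-transpose of $A$ is $D'\tilde h^YD'^{-1}$, where $D'=\alpha\beta D_X\oplus D_Y^{-1}$.

By induction along the sequence given by Ref. [14], some series of flips takes $h$ to a matrix diagonally similar to $h'$ or $\bar h'$. In the second case we add the flip of the whole block. The final similarity preserves the moduli of the entries, by Eq. (2). Since the matrix is irreducible, the diagonal entries of the similarity all have the same modulus. It is therefore a gauge transformation. ∎

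### B. Parity and magnitude of the Chern number

**Theorem 1.** *Let $h$ have an insulating core, and let $h'$ be any Hermitian matrix with $h'\simeq h$. Then $h'$ has an insulating core, and:*

*(a) $C(h')\equiv C(h)\pmod 2$.*

*(b) If $h$ is inseparable, then $C(h')=\pm C(h)$.*

*(c) If $h=\bigoplus_\alpha h_\alpha$ with every $h_\alpha$ inseparable, then the values taken by $C(h')$ are exactly the sums $\sum_\alpha\sigma_\alpha C(h_\alpha)$ with $\sigma_\alpha=\pm1$.*

*Proof.* All matrices in the chain given by Lemma 3 have the same principal minors. They all have an insulating core, and all are inseparable if $h$ is. It is thus enough to prove (a) and (b) for a single flip.

Since $|\bar r_y|=|r_y|$, Lemma 2 gives the same set $\mathcal A$ for $h$ and for $h^Y$. For $a\in\mathcal A$, Eq. (7) yields

$$C(h)=c_a(M)+c_a(N),\qquad C(h^Y)=c_a(M)-c_a(N).\tag{9}$$

The difference is $2c_a(N)$, which proves (a).

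For the partition defining the flip, the sum in Eq. (5) equals $s^2\le1$. If $h$ is inseparable, one of $X$ and $Y$ must be thin. Because $\mathcal A$ covers at least half of $D_R$, it contains a point farther than $\ell$ from the thin set. At that point Eq. (7) gives $c_a(N)=0$ or $c_a(M)=0$. Equation (9) then proves (b).

In case (c), Eq. (2) shows that $h'$ splits in the same way as $h$, and (b) applies to each block. Conversely, complex conjugation of any chosen blocks preserves the principal minors and realizes every choice of signs. ∎

## V. Application to optical lattices

It remains to show that physical insulators have an insulating core, and that $C(h)$ is their Chern number.

Let $H_0$ be a bounded Hamiltonian on a planar set of modes of bounded density. We assume that its hopping decays exponentially and that it has no spectrum in $(\mu-\Delta,\mu+\Delta)$. Any disorder that preserves this gap is allowed. The operator

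$$\hat h=1-2f(H_0)=\tanh\frac{H_0-\mu}{2T}$$

has the same negative spectral projection $P$ as $H_0-\mu$. At $T=0$ it equals $1-2P$. It satisfies

$$\|\hat h\|\le1,\qquad\hat h^2\ge g_0^2,\qquad\sup_x\sum_y|\hat h_{xy}|\,e^{\lambda|z_x-z_y|}\le A,\tag{10}$$

with $g_0=\tanh(\Delta/2T)$ and some constants $\lambda,A>0$. The last bound is the standard Combes–Thomas estimate [20], applied on contours around the two parts of the spectrum.

Choose the origin away from the sites. The bulk Chern number $C$ is the index of $P(Z/|Z|)P+1-P$. For periodic $H_0$ this is the usual band invariant, up to the convention for orientation [21].

### A. Finite windows

Take $W=\{x:|z_x|\le3R\}$, $g=g_0/2$ and $v=2A/\lambda$.

**Lemma 4.** *Let $\hat h$ satisfy Eq. (10). For $R$ above a threshold depending only on $g_0$, $\lambda$, $A$ and the density of modes, $h=\hat h_W$ has an insulating core and $C(h)=C$. The same holds for all Hermitian matrices of norm at most 1 sufficiently close to $h$.*

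*Proof.* The first sum in Eq. (4) is at most $A/\lambda=v/2$.

For the second, use the polynomial $q(t)=[(1-t^2)/(1-g^2)]^m$. On $[-1,1]$ it dominates the indicator of $(-g,g)$. Expand $\langle x|q(h)|x\rangle$ and $\langle x|q(\hat h)|x\rangle$ in closed walks. They differ only by walks that leave $W$. If $|z_x|\le2R$, such walks have length greater than $R$. Equation (10) then gives

$$\langle x|\Pi|x\rangle\le\langle x|q(h)|x\rangle\le\Big(\frac{1-g_0^2}{1-g^2}\Big)^m+\Big(\frac{1+A^2}{1-g^2}\Big)^me^{-\lambda R}.\tag{11}$$

Take $m$ to be the integer part of $\lambda R/\big(2\ln[(1+A^2)/(1-g^2)]\big)$. Both terms are then exponentially small in $R$. The sum of Eq. (11) over the $O(R^2)$ central modes is at most $1/8$ for large $R$.

We now use the index theorem of Loring and Schulz-Baldes [18]. It states that half the signature of the localizer restricted to $|z|\le\rho$ equals the index $C$, provided

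$$12\kappa\,\|\hat h\|\,\|[Z,\hat h]\|\le g_0^3,\qquad\rho>2g_0/\kappa .$$

Their normalization of $\|\hat h\|$ is met by rescaling $\hat h$ and $\kappa$ together. Choose $\kappa=\min\{1/\ell,\;g_0^3/12v\}$, $\rho=3R$ and $R\ge g_0/\kappa$. These conditions then hold together with those of Lemma 1, so $C(h)=C$.

Finally, both conditions in Eq. (4) were verified with a margin, using continuous functions of $h$. The signature of an invertible matrix is locally constant. This gives the last assertion. ∎

### B. Hard and soft confinement

Fix such an $R$. Consider any sequence of confining potentials $V_j$ that tend to zero at each site. Examples are harmonic traps of decreasing frequency, and hard walls that recede to infinity.

For every finitely supported vector $\psi$ we have $(H_0+V_j)\psi\to H_0\psi$, which implies strong resolvent convergence. The function $f$ is bounded, and is continuous except possibly at $\mu$, which lies in the gap of $H_0$. Therefore $f(H_0+V_j)\to f(H_0)$ strongly [22].

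The finite matrix $h$ of the trapped gas thus converges to $\hat h_W$. By Lemma 4, **in every sufficiently wide trap the window has an insulating core and $C(h)=C$.** The metallic shell around the core plays no role.

### C. Periodic lattices

Let $H_0$ be periodic, and choose coordinates in which its Bravais lattice is square. Join two modes whenever $K_{xy}\ne0$, and consider the connected components of this graph. They are the minimal sets of modes whose particle number commutes with the state. At $T>0$ they coincide with the components of the hopping graph, because $f$ is injective.

Translations permute the components, and there are finitely many orbits. A component whose stabilizer has rank at most one lies in a strip of bounded width. The remaining components are two-dimensional and finite in number. Let $C_1,\dots,C_k$ be their Chern numbers.

**Theorem 2.** *For large $R$, the Chern numbers of the free-fermion states that have the same snapshot distribution on $W$ as the periodic insulator are exactly the sums $\sum_{\alpha=1}^k\pm C_\alpha$. If there is only one component, the snapshots determine $|C|$, and this remains true in every sufficiently wide trap.*

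*Proof.* We verify the hypothesis of Theorem 1(c). The length $\ell$ stays fixed as $R$ grows. A component contained in a strip is therefore thin for large $R$. Its block is trivially inseparable, and its Chern number vanishes by Eq. (7).

A two-dimensional component is periodic with some square supercell. Up to translation, finitely many paths suffice to connect any two of its modes in the same or in neighboring supercells. Let $\eta>0$ be half the smallest value of $|\hat h_{xy}|$ along these paths, and let $d$ bound their diameters.

Suppose a partition $X,Y$ of this component's modes in $W$ violates Eq. (5). Then fewer than $2/\eta^2$ bonds of these paths join $X$ to $Y$. Mark every supercell within distance $d$ of such a bond. The number of marks is at most some $b$ independent of $R$.

Let $Q$ be a smallest square of supercells containing $D_{R+\ell}$. For large $R$, all the chosen paths that start in $Q$ stay in $W$. Modes in the same or in neighboring unmarked supercells of $Q$ then lie on the same side of the partition. So each unmarked row or column of $Q$ lies entirely on one side. Since rows and columns cross, they all lie on the same side, say $X$.

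Within $Q$, the set $Y$ is thus confined to the intersections of marked rows with marked columns. There are at most $b^2$ such supercells, so $Y$ is thin for large $R$. Hence the block is inseparable. By Lemma 4 its Chern number is $C_\alpha$, and Theorem 1(c) gives the first claim.

The argument used only $|h_{xy}|\ge\eta$ on the chosen bonds. With a single component, it therefore also applies to all matrices close to $\hat h_W$. The claim about traps follows from Sec. V B and Theorem 1(b). ∎

### D. The square super-lattice and optimality

The model of Ref. [3] has nearest-neighbor hopping $|t_1|e^{\pm i\phi}$, next-nearest-neighbor hoppings $t_2$ and $t_2'$, and a staggered potential $\Gamma$. For $\sin2\phi\ne0$, the off-diagonal element of its Bloch Hamiltonian vanishes only at $(\pi,0)$ and $(0,\pi)$, with opposite windings. The masses at these points are $\Gamma\mp2(t_2-t_2')$.

Whenever the model is insulating, it therefore has $|C|=1$ for $|\Gamma|<2|t_2-t_2'|$ and $C=0$ otherwise. By Theorem 1(a), bulk snapshots distinguish its topological phase from every free-fermion insulator with $C=0$, inside or outside this family.

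The same model shows that Theorem 1(a) is optimal. Given integers $C\equiv C'\pmod2$, stack decoupled copies into two groups with Chern numbers $(C+C')/2$ and $(C-C')/2$. Complex conjugation of the second group changes the total from $C$ to $C'$ and leaves the snapshot distribution unchanged.

Now couple the layers weakly in both stacks. Their distributions on a fixed window remain arbitrarily close, by continuity. A measurement of $|C|$ with finite precision therefore needs a quantitative connectivity condition, such as Eq. (5).

## VI. Detection of the Chern number

### A. A finite number of snapshots

Fix $W$, $g$, $v$ and $R$, and let $n=|W|$. Let $\mathcal H$ be the set of matrices with an insulating core. From $M$ independent snapshots, form the empirical averages $m_S$ of the products in Eq. (1). Define the estimate $h_*$ as a minimizer of

$$\max_{S\subset W}|m_S-\det h'_S|\qquad\text{over }h'\in\mathcal H .$$

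**Theorem 3.** *There is an $\varepsilon>0$, depending only on $W$, $g$, $v$ and $R$, with the following property. Suppose that $h\in\mathcal H$, and that systematic errors shift each average in Eq. (1) by at most $\varepsilon/4$. If*

$$M\ge32\,\varepsilon^{-2}\ln(2^{n+1}/\delta),$$

*then $C(h_*)\equiv C(h)\pmod2$ with probability at least $1-\delta$. If $h$ is inseparable and the minimization is restricted to inseparable matrices, then $|C(h_*)|=|C(h)|$ with the same probability.*

*Proof.* The spectral weight of an open interval is lower semicontinuous in $h$. Hence the conditions (4) are closed, and $\mathcal H$ is compact. Its inseparable part is compact as well. By Lemma 1, $C$ is locally constant on $\mathcal H$.

Consider the pairs in $\mathcal H$ with Chern numbers of opposite parity, together with the inseparable pairs with different $|C|$. These form a compact set. By Theorem 1, the continuous function

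$$d(h,h')=\max_S|\det h_S-\det h'_S|$$

has no zero on this set. Let $\varepsilon$ be a positive lower bound for it there.

By Hoeffding's inequality and a union bound, all $2^n$ empirical averages lie within $\varepsilon/4$ of their means, except with probability at most $2^{n+1}e^{-M\varepsilon^2/32}\le\delta$. In that event $\max_S|m_S-\det h_S|<\varepsilon/2$. The minimizer fits the data at least as well as $h$ does, so $d(h_*,h)<\varepsilon$. Both conclusions follow from the choice of $\varepsilon$. ∎

The Hamiltonian need not be known beyond the bounds $g$ and $v$. Neither the size of the cloud nor the shape of the trap enters $M$.

### B. Density profiles

The observation of Ref. [3] concerns the density profile in a single trap. The situation changes if the applied potential can be varied. For a cloud on a finite set of modes at $T>0$, let

$$\mathcal N_H(V)=\mathrm{Tr}\,f(H+V)$$

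be the mean atom number, that is, the integrated profile, in an additional on-site potential $V$.

**Theorem 4.** *If $\mathcal N_H=\mathcal N_{H'}$ on an open set of on-site potentials, then $H\simeq H'$. Consequently, if $h=(H-\mu)_W/J$ has an insulating core for some $J>0$, all conclusions of Theorem 1 hold for $h$ and $h'=(H'-\mu)_W/J$.*

*Proof.* Both functions are real analytic in $V$, so they agree for all $V$. For a large constant $u$,

$$\mathcal N_H(V+u)=\sum_{j\ge1}(-1)^{j-1}e^{-j(u-\mu)/T}\,\mathrm{Tr}\,e^{-j(H+V)/T}.$$

Comparing coefficients shows that $e^{-(H+V)/T}$ and $e^{-(H'+V)/T}$ have equal traces of all powers, and hence equal spectra. Thus $\det(H+V)=\det(H'+V)$ for every diagonal $V$. The coefficients of this polynomial in $V$ are the principal minors. ∎

Suppose $H$ agrees on the window with a gapped $H_0$, or is close enough to it. Lemma 4, applied to $(H_0-\mu)/J$ with $J=\|H_0-\mu\|$, then supplies the insulating core and identifies $C(h)$ with the bulk Chern number.

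## VII. Summary

For free fermions, the boundary states are not needed to identify a Chern insulator. Equilibrium images of a bulk window always fix the parity of the Chern number. They fix its magnitude when the window is inseparable, which includes every connected periodic insulator. For periodic states, the only ambiguity is one sign for each decoupled component. These statements hold in soft traps and at finite temperature.

The underlying reason is that snapshots cannot detect time reversal of a part of the system that is attached to the rest through at most one mode. Such a part carries an integer Chern number of its own, and reversing it changes the total by an even number.

The main remaining task is quantitative. The constant $\varepsilon$ in Theorem 3 may be very small, and the fit that defines $h_*$ is not claimed to be efficient. A proof of the scaling law of Ref. [11], or an effective stability estimate for Lemma 3, would bring these results closer to an experimental protocol.
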